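\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Anomalous Zero Sound\\ in an Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the dispersion law of the anomalous zero sound to all
orders in the magnetic field, both in the Fermi liquid of right and left
Weyl fermions and in holography. In the Fermi liquid one zero sound branch
disappears at a critical field, which is non-perturbative in the coupling.
In holography the velocities and the attenuation are obtained in closed form.
\end{abstract}

\section{Zero Sound in Fermi Liquids}

In Landau's theory~\cite{Landau} the state of a cold Fermi liquid is
specified by the distribution of quasiparticles, and the energy of each
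quasiparticle depends on that distribution. When collisions are rare, a
small deviation from equilibrium obeys
\beq\label{kinetic}
\frac{\partial\delta n}{\partial t}
+\frac{\partial\epsilon_0}{\partial{\bf p}}\cdot
 \frac{\partial\delta n}{\partial{\bf x}}
-\frac{\partial\delta\epsilon}{\partial{\bf x}}\cdot
 \frac{\partial n_0}{\partial{\bf p}}=0 .
\eeq
We apply this equation to right and left Weyl fermions at zero temperature,
labelled by $\chi=R,L$ or $\chi=\pm1$. Their Hamiltonians are
$\chi v_F\,\boldsymbol\sigma\cdot{\bf p}$, and their chemical potential,
measured from the nodes, is $\mu=v_Fp_F$. Each species has the density of
states $N_0=p_F^2/2\pi^2v_F$. Let $N_0\rho_\chi$ be the fluctuation of its
particle density. We take the interaction used in~\cite{GZ},
\beq\label{interaction}
\delta\epsilon_\chi=\sum_{\chi'}F_{\chi\chi'}\rho_{\chi'},\qquad
F=\begin{pmatrix}F_S&F_A\\F_A&F_S\end{pmatrix},\qquad F_\pm=F_S\pm F_A .
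\eeq

For a wave $e^{-i\omega t+ikz}$ we put $s=\omega/v_Fk$. Without a magnetic
field the vector and axial densities $\rho_R\pm\rho_L$ decouple, and their
velocities $s^0_\pm$ solve
\beq\label{Lambda}
\Lambda(s)\equiv\int_0^1\frac{u^2\,du}{s^2-u^2}
=\frac s2\ln\frac{s+1}{s-1}-1=\frac1{F_\pm}.
\eeq
Each repulsive channel has one solution with $s>1$. This wave outruns all
quasiparticles and so escapes Landau damping. We use the same property to
define zero sound in a magnetic field. At strong coupling
$(s^0_\pm)^2\simeq F_\pm/3$, while at weak coupling the mode is exponentially
close to the continuum:
\beq\label{delta}
s^0_\pm-1\simeq\delta_\pm\equiv 2e^{-2-2/F_\pm}.
\eeq
The small scale $\delta_\pm$ will determine which fields count as weak.

\section{Anomaly and Landau Levels}

Son and Yamamoto~\cite{SY} showed that the chiral anomaly enters the kinetic
equation through the Berry curvature of the Fermi surface. Gorsky and
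Zayakin~\cite{GZ} observed that it splits the zero sound propagating along a
magnetic field ${\bf B}=(0,0,B)$. We absorb the charge into $B>0$ and define
\beq
b=\frac{B}{2p_F^2}.
\eeq
At weak coupling, with $v_F=1$, they proposed the law
\beq\label{GZlaw}
s=1\pm b+e^{-2/[F_S(1\mp b)]} .
\eeq
At strong coupling they found a field-independent velocity. They also followed
the splitting numerically in a holographic model.

Stephanov, Yee and Yin~\cite{SYY} treated one Weyl fermion to first order in
$B$ and connected zero sound with the chiral magnetic wave~\cite{KY} of the
hydrodynamic regime. Jeong and Kim~\cite{JK} worked to the same order,
including the magnetic moment and with no interaction between the
chiralities. For a field-independent Landau parameter their equation is
\beq\label{JKlaw}
\Lambda(s)+\frac{bs}{s^2-1}=\frac1{F_S}.
\eeq
Frenklakh and Gorsky~\cite{FG} considered the rotating two-component liquid to
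second order in the vorticity. Song and Dai~\cite{SD} studied acoustic modes
with Landau quantization, but in the opposite regime of fast relaxation within
each Fermi surface.

These collisionless results are semiclassical. Equation~(\ref{JKlaw}) shows
that at weak coupling their expansion parameter is $b/\delta_\pm$, so even a
very small $b$ may be a strong field for zero sound. To go further we use the
exact Landau bands,
\beq
\epsilon=\chi v_Fp_z\quad(n=0),\qquad
\epsilon=\pm v_F\sqrt{p_z^2+2nB}\quad(n\ge1),
\eeq
each with $B/2\pi$ states per unit area. In this description the anomaly is
carried by the chiral band $n=0$~\cite{NN}. The density response of such bands
was used for plasmons in~\cite{PBP}. Sound-like waves associated with
individual Landau bands have long been known in ordinary metals~\cite{KP}.

In Section~\ref{sec:FL} we solve the model~(\ref{interaction}) for all $b$,
$F_S$ and $F_A$. We find a critical field at which a zero sound branch is
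lost, and we obtain weak and strong coupling laws whose errors are uniform in
the field. In Section~\ref{sec:holo} we solve the holographic model
of~\cite{GZ} for all $B$.

\section{Anomalous Dispersion Law}\label{sec:FL}

A potential $\delta\epsilon_\chi\propto e^{ikz}$ conserves the Landau index.
The only transitions between bands therefore go from negative to positive
energy at the same $n\geq1$. They cost at least about $2\mu$ and have matrix
elements of order $k$. At fixed ultraviolet cutoff they contribute $O(k^2)$ to
the response. We work to leading order in $k$ at fixed $B$, where they drop
out and (\ref{kinetic}) applies to each one-dimensional band.

The Fermi level crosses the bands $n=0,\dots,N$, with $N=\lfloor1/4b\rfloor$.
We assume that $1/4b$ is not an integer; the exceptional values are reached by
continuity. For each $\chi$ there are $2N+1$ Fermi points $a$. Their
velocities $u_a$, in units of $v_F$, are
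\beq
\chi\qquad\mbox{and}\qquad \pm u_n,\quad u_n=\sqrt{1-4nb},\quad 1\le n\le N .
\eeq
Let $\sigma_a={\rm sign}\,u_a$, and let $N_0\rho_a$ be the density fluctuation
at the point $a$. Integrating (\ref{kinetic}) across this point with the
measure $B\,dp_z/4\pi^2$, and using $B/4\pi^2v_FN_0=b$, we get
\beq\label{points}
(s-u_a)\rho_a=b\,\sigma_a\,\delta\epsilon_{\chi(a)} .
\eeq
The signs $\sigma_a$ of one chirality add up to $\chi$, which is the anomaly.
In matrix form (\ref{points}) reads
\beq\label{K}
K\rho=s\,\sigma\rho,\qquad
K_{aa'}=|u_a|\delta_{aa'}+bF_{\chi(a)\chi(a')},\qquad\sigma=\diag(\sigma_a).
\eeq
The energy of the fluctuation is proportional to $\rho^TK\rho$. We consider
stable liquids, $K>0$, which is automatic for $F_\pm>0$. The numbers $1/s$ are
then the eigenvalues of the symmetric matrix $K^{-1/2}\sigma K^{-1/2}$. As in
any multicomponent Luttinger liquid, all velocities are real, and $M=2N+1$ of
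them are positive. The spectrum is symmetric under $s\to-s$,
$R\leftrightarrow L$, so we take $s>0$.

Solving (\ref{points}) for $\rho_a$ and summing over the points of one
chirality gives $\rho_\chi=\Pi_\chi\delta\epsilon_\chi$, where
\beq\label{PQ}
\begin{gathered}
\Pi_\chi(s)=b\sum_{a\in\chi}\frac{\sigma_a}{s-u_a}=P(s)+\chi Q(s),\\
P(s)=\frac{b}{s^2-1}+2b\sum_{n=1}^N\frac{u_n}{s^2-u_n^2},\qquad
Q(s)=\frac{bs}{s^2-1}.
\end{gathered}
\eeq
The parity-odd part $Q$ comes from the chiral band alone and is exactly linear
in the field. With $\Pi=\diag(\Pi_R,\Pi_L)$, the condition $\det(1-F\Pi)=0$
becomes
\beq\label{exact}
\boxed{\;\bigl(1-F_+P(s)\bigr)\bigl(1-F_-P(s)\bigr)
=F_+F_-\,\frac{b^2s^2}{(s^2-1)^2}\;}
\eeq
This dispersion law holds for any field and any stable coupling. If one of
$F_\pm$ vanishes, the anomalous term drops out. We assume $F_+F_-\neq0$ from
now on.

\subsection*{Critical field}

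Let $m(s)$ be the number of modes faster than a given $s>1$, which is not
itself a velocity. Write $n_\pm(X)$ for the number of positive or negative
eigenvalues of a symmetric matrix $X$. The matrix $K-s\sigma$ is congruent to
$\diag(1-s/s_i)$, where $s_i$ are the velocities. Hence
$n_-(K-s\sigma)=M-m(s)$.

Put $\Delta=\diag(|u_a|-s\sigma_a)$, which has $M$ negative entries. Let
$E_{\chi a}$ equal $1$ if $a\in\chi$ and $0$ otherwise, and consider
\beq
\begin{pmatrix}\Delta&\sqrt b\,E^T\\ \sqrt b\,E&-F^{-1}\end{pmatrix}.
\eeq
Its inertia is that of either diagonal block plus that of the corresponding
Schur complement~\cite{Hay}. The two complements are $K-s\sigma$ and
\beq
W(s)=\Pi(s)-F^{-1}.
\eeq
Thus $n_+(F)+n_-(K-s\sigma)=M+n_-(W)$, that is,
\beq\label{count}
m(s)=n_+(F)-n_-\bigl(W(s)\bigr).
\eeq

As $s\to1$ from above, $\Pi_R\to+\infty$, while $\Pi_L$ tends to
\beq\label{ell}
\ell(b)=-\frac b2+\sum_{1\le n\le1/4b}\frac{\sqrt{1-4nb}}{2n}.
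\eeq
One eigenvalue of $W$ therefore goes to $+\infty$, and the other to
$\ell(b)-(F^{-1})_{LL}$. The function $\ell(b)$ is continuous, because each
term vanishes when it leaves the sum. It decreases strictly from $+\infty$ to
$-\infty$. So there is exactly one field $b_c$ with
\beq\label{bc}
\boxed{\;\ell(b_c)=\frac12\left(\frac1{F_+}+\frac1{F_-}\right)\;}
\eeq
By (\ref{count}), {\it a stable liquid has $n_+(F)$ zero sound modes in each
direction for $b<b_c$, as in zero field, and exactly one fewer for $b>b_c$.}
At $b_c$ the slowest of them crosses $s=1$ and joins the waves inside the range
of quasiparticle velocities.

In the rest of this section $F_\pm>0$. Then $m(s)$ is the number of positive
eigenvalues of $W(s)$. The larger eigenvalue vanishes at the fast mode, which
exists for all $b$. The smaller one vanishes at the slow mode, which exists for
$b<b_c$. Since $\ell(\sqrt5-2)=0$, we have $b_c<\sqrt5-2<1/4$. However strong
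the repulsion, the slow mode is lost before the band $n=1$ empties. For $b>1/4$
equation (\ref{exact}) gives the Luttinger liquid velocity
$s^2=(1+bF_+)(1+bF_-)$.

\subsection*{Sum over Landau levels}

We need an expression for $P$ that remains accurate as $s\to1$. Let $b\le1/4$,
$s>1$, and define
\beq
x=\frac{s^2-1}{4b},\qquad t_F=\frac1{4b},\qquad u(t)=\sqrt{1-4bt},
\eeq
\beq
f(t)=\frac{2b\,u(t)}{s^2-u(t)^2}=\frac{s}{2(x+t)}-\frac{2b}{s+u(t)} .
\eeq
Then $P=\frac12f(0)+\sum_{n=1}^Nf(n)$, $\int_0^{t_F}f\,dt=\Lambda$ and
$f(t_F)=0$. With $\saw t=t-\lfloor t\rfloor-\frac12$, the Euler--Maclaurin
formula gives $P-\Lambda=\int_0^{t_F}f'(t)\saw t\,dt$. We use the standard
representation of the digamma function
\beq
\Psi(x)\equiv\psi(x)+\frac1{2x}=\ln x+\int_0^\infty\frac{\saw t\,dt}{(x+t)^2}
\eeq
and obtain
\beq\label{rep}
P(s)=\Lambda(s)+\frac s2\bigl[\ln x-\Psi(x)\bigr]+R,
\eeq
\beq\label{R}
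R=\frac s2\int_{t_F}^\infty\frac{\saw t\,dt}{(x+t)^2}
-4b^2\int_0^{t_F}\frac{\saw t\,dt}{u\,(s+u)^2}.
\eeq

The integral of $\saw t$ over any interval is at most $1/8$ in modulus. By the
second mean value theorem, its integral with a positive monotone weight is at
most $1/8$ of the largest weight. The first term of (\ref{R}) is therefore
bounded by $b^2/s^3$. In the second term the range $t<t_F-1$, where
$u\ge2\sqrt b$, gives at most $b^{3/2}/4s^2$. The last unit interval gives at
most $2b^{3/2}/s^2$, because there $|\saw t|\le\frac12$ and
$\int dt/u=b^{-1/2}$. Altogether
\beq\label{Rbound}
|R|\le 3\,b^{3/2}/s^2\qquad\mbox{for all } s>1,\ b\le1/4 .
\eeq

To extract the leading part of $R$, replace $(s+u)^2$ by $s^2$ in the second
integral and extend it to $t=-\infty$. By the same theorem each step changes
$R$ by $O(b^2/s^2)$. Inserting $\saw t=-\sum_{j\ge1}\sin(2\pi jt)/\pi j$ then
gives
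\beq\label{osc}
R=\frac{\sqrt2\,b^{3/2}}{\pi s^2}\sum_{j=1}^\infty\frac1{j^{3/2}}
\sin\left(\frac{\pi j}{2b}-\frac\pi4\right)+O(b^2/s^2).
\eeq

Taking $s\to1$ in $P-Q$ we find $\ell=\frac12(\ln\frac1b+\gamma-2)+R$, where
$\gamma$ is Euler's constant. The critical field is thus
\beq\label{bcweak}
b_c=\exp\left(\gamma-2-\frac1{F_+}-\frac1{F_-}+2R\right),\qquad
|R|\le3b_c^{3/2}.
\eeq
At weak coupling $b_c\simeq\frac12e^\gamma\sqrt{\delta_+\delta_-}$, which is
exponentially small.

\subsection*{Weak field}

At fixed $s>1$ both $Q^2$ and the bracket in (\ref{rep}) are $O(b^2)$. For
$F_A=0$ equation (\ref{exact}) factorizes into $P\pm Q=1/F_S$, and its first
order is (\ref{JKlaw}). For fixed $F_A\ne0$ it becomes $P=1/F_\pm+O(b^2)$, so
\beq\label{weakfield}
s=s^0_\pm+\frac{R(s^0_\pm)}{|\Lambda'(s^0_\pm)|}+O(b^2).
\eeq
The linear shift is then absent. The leading field dependence is the
oscillation (\ref{osc}) of order $B^{3/2}$, which no expansion of the kinetic
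equation in powers of $B$ contains.

\subsection*{Weak coupling}

Now let $F_\pm\to0$ at a fixed ratio and $b\to0$, with no assumption about
$b/\delta_\pm$. By (\ref{rep}), $P-1/F_\pm=\frac s2[L_\pm-\Psi(x)]$, where
\beq
L_\pm=\ln\frac{(s+1)^2}{4b}-\frac2s\left(1+\frac1{F_\pm}-R\right).
\eeq
Also $Q=s/4x$. An eigenvalue of $W$ vanishes when
\beq\label{H}
H_\mp(x)\equiv\Psi(x)\mp\frac12\sqrt{(L_+-L_-)^2+x^{-2}}=\frac{L_++L_-}2 ,
\eeq
with the upper sign for the fast mode.

To simplify $L_\pm$ we first bound $s-1$. Let $F_{\max}$ be the larger of
$F_\pm$. At a mode the larger eigenvalue of $W$ is non-negative, so
$\Pi_R\ge1/F_{\max}$. Since $f$ decreases, $\Pi_R\le b/(s-1)+\Lambda(s)$. One of
these two terms is at least $1/2F_{\max}$, whence
$s-1=O(bF_{\max}+e^{-1/F_{\max}})$. Together with (\ref{Rbound}) this gives
\beq
L_\pm=\ln\frac{\delta_\pm}{2b}+O(\varepsilon),\qquad
\varepsilon=b+\frac{e^{-1/F_{\max}}}{F_{\max}} .
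\eeq
The dispersion law therefore takes the scaling form
\beq\label{scaling}
\boxed{\;\left(\Psi(x)-\ln\frac{\delta_+}{2b}\right)
\left(\Psi(x)-\ln\frac{\delta_-}{2b}\right)=\frac1{4x^2},\qquad s=1+2bx\;}
\eeq
The error in the roots is uniform. Indeed, the inequality
$\psi'(x)>1/x+1/2x^2$ implies, at fixed $L_\pm$, that $H_-'>1/x$ and
$H_+'\ge\psi'(x+1)>1/(x+1)$. Shifting $L_\pm$ by $O(\varepsilon)$ thus changes
$\ln x$ for the fast mode, and $\ln(1+x)$ for the slow mode, by
$O(\varepsilon)$.

For $F_A=0$ we have $\delta_\pm=\delta$, and (\ref{scaling}) reduces to
$\psi(x_{\rm fast})=\psi(1+x_{\rm slow})=\ln(\delta/2b)$. The splitting is $2b$
as long as the slow mode exists. For $b\ll\delta$ the velocities are
$1+\delta\pm b$, which reproduces the linear term of (\ref{GZlaw}).

For $b\gg\delta_\pm$ the behaviour is different. Only the fast mode remains,
$x$ is small, and $\Psi\simeq-1/2x-\gamma$ gives
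\beq\label{strongfield}
s-1\simeq\sum_\pm\frac{b}{\ln(2b/\delta_\pm)-\gamma}.
\eeq
When the coupling is taken to zero first, this becomes $s-1\simeq bF_S$. The
shift $b$ of (\ref{GZlaw}) does not survive in this limit, as it should not,
since no free Weyl fermion moves faster than $v_F$. The field turns the
exponentially small distance from the continuum into one that is linear in the
coupling.

\subsection*{Strong coupling}

Let $c=b\,(1+2\sum_{n=1}^Nu_n)$. This is the density of one species divided by
$N_0\mu$, and $c\to1/3$ as $b\to0$. By (\ref{PQ}) we can write $P=c'/s^2$ and
$Q=b'/s$, where $c'/c$ and $b'/b$ lie between $1$ and $(1-s^{-2})^{-1}$.
Equation (\ref{exact}) becomes
\beq
(s^2-c'F_+)(s^2-c'F_-)=b'^2F_+F_-s^2 .
\eeq
At fixed $b',c'$ the larger eigenvalue of $W$ decreases with $s$, so it
vanishes at the larger root. Solving the biquadratic equation and dropping the
primes we get
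\beq\label{strong}
\begin{aligned}
s_{\rm fast}&=\frac12\sum_\pm
\sqrt{c\left(\sqrt{F_+}\pm\sqrt{F_-}\right)^2+b^2F_+F_-}\,,\\
s_{\rm slow}&=\frac{c\sqrt{F_+F_-}}{s_{\rm fast}} .
\end{aligned}
\eeq
Each radicand is a sum of non-negative terms. Dropping the primes therefore
causes a relative error $O(s^{-2})$, where $s$ is the velocity in question,
uniformly in $b$ and $F_\pm$.

The field-independent law $s^2=F_\pm/3$ needs $b^2F_\pm\ll1$ as well as $b\ll1$.
If $b^2F_\pm\gg1$ and $b\ll1$, then $s_{\rm fast}\simeq b\sqrt{F_+F_-}$, while
the slow velocity saturates at $1/3b$. The fast zero sound then has the
strong-coupling velocity of the chiral magnetic wave~\cite{KY,SD}, although
there are no collisions.

\section{Exact Splitting in Holography}\label{sec:holo}

Zero sound on a probe brane was found by Karch, Son and Starinets~\cite{KSS}.
In $2+1$ dimensions a magnetic field gives it a gap~\cite{JLL,GPZ,BDGO}. For
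propagation along the field in $3+1$ dimensions we use the model of~\cite{GZ}.
It has a right and a left gauge field, each with the Dirac--Born--Infeld action
on $AdS_5\times S^3$, and with Chern--Simons terms of opposite signs. The two
fields do not interact, so we treat them separately.

\subsection*{Background}

We set the $AdS$ radius and $2\pi\alpha'$ to one, fix $F_{xy}=B$, and let
$A_t,A_z,A_r$ depend on $t,z,r$. Rotational symmetry about the field makes this
truncation consistent. Up to a total derivative the Lagrangian is
\beq
\begin{gathered}
{\cal L}={\cal N}\left[-g\,\Gamma
+\frac\lambda2\left(A_tF_{zr}+A_zF_{rt}+A_rF_{tz}\right)\right],\\
g=r\sqrt{r^4+B^2},\qquad
\Gamma=\sqrt{1-F_{rt}^2+F_{rz}^2-F_{tz}^2/r^4}\,.
\end{gathered}
\eeq
Here $\lambda=\pm\kappa B$ for the right and left fields, and $\kappa>0$ is the
Chern--Simons coupling in units of the brane normalization ${\cal N}$. We take
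$\lambda>0$; the other sign follows by reflecting $z$. Define
\beq
(U^t,U^z)=(F_{rt},-F_{rz}),\quad {\cal E}=F_{zt},\quad
J^\mu=\frac{gU^\mu}{\Gamma},\quad{\cal G}=\frac{g\,{\cal E}}{r^4\Gamma}.
\eeq
The field equations and the Bianchi identity are
\beq\label{eom}
\begin{aligned}
\partial_rJ^t&=\lambda U^z-\partial_z{\cal G},&\qquad
\partial_tJ^t+\partial_zJ^z&=\lambda{\cal E},\\
\partial_rJ^z&=\lambda U^t+\partial_t{\cal G},&
\partial_tU^z+\partial_zU^t&=\partial_r{\cal E}.
\end{aligned}
\eeq
The boundary current is ${\cal N}J^\mu(\infty)$, with the anomaly coefficient
$C={\cal N}\kappa$.

A static solution with $U^t\ne0$ must have $J^z\neq0$. This component was left
out of the background in~\cite{GZ}. It is of the same order in $B$ as the
splitting, and we keep it. The static equations are integrated as in the
Sakai--Sugimoto model~\cite{BLL,LL}. They conserve $(J^t)^2-(J^z)^2=d^2$, and
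give $\Gamma=g/h$, $U^\mu=J^\mu/h$ and
\beq\label{bg}
J^\mu=d\,(\cosh\eta,\sinh\eta),\qquad
\eta(r)=\lambda\int_0^r\frac{dr'}{h},\qquad h=\sqrt{g^2+d^2}.
\eeq
The constant $d>0$ is the charge at the horizon. The choice $\eta(0)=0$ puts
the horizon at rest, as in the zero temperature limit of a black brane.

The spectrum will depend on two numbers,
\beq\label{thetatau}
\begin{aligned}
\theta&=\eta(\infty)=\kappa B\int_0^\infty\frac{dr}{(r^6+B^2r^2+d^2)^{1/2}},\\
\tau&=-d\,\frac{\partial\theta}{\partial d}
=\kappa B\int_0^\infty\frac{d^2\,dr}{(r^6+B^2r^2+d^2)^{3/2}} .
\end{aligned}
\eeq
The density and the chemical potential are
\beq\label{mu}
n={\cal N}d\cosh\theta,\qquad
\mu=\int_0^\infty U^t\,dr=\frac d\lambda\sinh\theta .
\eeq
The current ${\cal N}d\sinh\theta=C\mu B$ is the chiral magnetic one.

\subsection*{Fluctuations}

We use the boosted frame $e_0=(\cosh\eta,\sinh\eta)$,
$e_1=(\sinh\eta,\cosh\eta)$, and write
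\beq
\delta J=d\,(\nu e_0+\xi e_1),\qquad{\cal E}=i\,d\,\zeta ,
\eeq
with the factor $e^{-i\omega t+ikz}$ understood. To linear order in ${\cal E}$
we have $U=J/\sqrt{g^2+(J^t)^2-(J^z)^2}$. Hence
\beq
\delta U=\frac{d\,g^2}{h^3}\,\nu\,e_0+\frac dh\,\xi\,e_1,\qquad
{\cal G}=\frac{h\,{\cal E}}{r^4}.
\eeq
The local frequency and momentum are
$\tilde\omega=\omega\cosh\eta-k\sinh\eta$ and
$\tilde k=k\cosh\eta-\omega\sinh\eta$. Equations (\ref{eom}) become
\beq
\nu'=\frac{\tilde kh}{r^4}\,\zeta,\qquad
\zeta'=\frac{\tilde kg^2}{h^3}\,\nu-\frac{\tilde\omega}h\,\xi,\qquad
\tilde k\xi-\tilde\omega\nu=\lambda\zeta ,
\eeq
and the remaining equation, for $\xi'$, follows from these three. We eliminate
$\xi$, use $\tilde k'=-\lambda\tilde\omega/h$, and set $\phi=k\zeta/\tilde k$.
The result is
\beq\label{system}
\phi'=kq\,\nu,\qquad\nu'=kp\,\phi,\qquad
q=\frac1h\left(\frac{g^2}{h^2}-w^2\right),\qquad
p=\frac{\tilde k^2}{k^2}\,\frac h{r^4}.
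\eeq
In this section $s=\omega/k$, and
\beq
w=\frac{\tilde\omega}{\tilde k}=\frac{s-\tanh\eta}{1-s\tanh\eta}
\eeq
is the phase velocity in the local rest frame. The anomaly acts only through
this radius-dependent boost.

Take $k\to0^+$ with $s$ near a real value, $0<|s|<1$, so that $\tilde k$ has no
zeros. We compare two expressions for $Z=\phi/k\nu$ at a small fixed radius
$r_1$. The function $Z$ obeys $Z'=q-k^2pZ^2$. At large $r$ we have
$q=O(r^{-3})$ and $p=O(r^{-1})$. Iterating this equation for the solution with
${\cal E}(\infty)=0$ gives
\beq\label{outer}
Z(r_1)=-\int_{r_1}^\infty q\,dr+O(k^2).
\eeq

Near $r=0$ the functions $q$ and $r^4p$ are analytic, with the values
$q_0=-s^2/d$ and $d$. Put
\beq
\varrho=\frac1{q_0}\int_0^rq\,dr',\qquad y=\frac\omega\varrho,\qquad
\phi=\varrho\,\Phi(y).
\eeq
Then (\ref{system}) becomes $\Phi''+(1+V)\Phi=0$, where $V$ is analytic in
$\varrho$ and vanishes at $\varrho=0$. The infalling solution is the one that
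decays as $y\to i\infty$. Writing $\Phi'/\Phi=i+X$ we have
\beq
X(y)=\int_y^{y+i\infty}e^{2i(y'-y)}\left[V+X^2\right]dy' .
\eeq
Consider the vertical ray starting at $y_1=\omega/\varrho(r_1)=O(k)$. On it the
kernel decays exponentially and $|V|\le{\rm const}\,|\omega/y'|$. The source
term is therefore $O(k\ln k)$, the iteration converges, and $X=O(k\ln k)$. Since
$Z=q_0\varrho/(1-y\Phi'/\Phi)$, we find
\beq\label{inner}
Z(r_1)=\int_0^{r_1}q\,dr-\frac{is^3k}d+O(k^2\ln k).
\eeq

Equating (\ref{outer}) and (\ref{inner}) fixes $\int_0^\infty q\,dr$. This
integral is explicit, because $q=(1-w^2)/h-d^2/h^3$ and
$w'=-\lambda(1-w^2)/h$. Thus $\lambda\int_0^\infty q\,dr=s-w(\infty)-\tau$, and
\beq\label{holodisp}
\frac{1-s^2}{\coth\theta-s}-\tau=\frac{i\lambda s^3k}{d}+O(k^2\ln k).
\eeq

\subsection*{Velocities and attenuation}

At $k=0$ equation (\ref{holodisp}) is quadratic:
\beq\label{quad}
s^2-\tau s+\tau\coth\theta-1=0 .
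\eeq
By (\ref{mu}), $1-\tau\coth\theta=\partial\ln\mu/\partial\ln d$. Suppose that
this derivative is positive. The left side of (\ref{quad}) is then negative at
$s=0$, and at $s=\pm1$ it equals $\tau(\coth\theta\mp1)>0$. So the roots are
$s_R$ and $-s_L$, with $0<s_L<s_R<1$. By reflection, $s_L$ is the velocity of
the left field along ${\bf B}$. Expanding (\ref{holodisp}) about these simple
roots, and using $\lambda/d=\sinh\theta/\mu$, we obtain the two modes
\beq
\omega=s_{R,L}\,k-i\beta_{R,L}\,k^2+O(k^3\ln k),
\eeq
\beq\label{holo}
\boxed{\;
\begin{aligned}
s_{R,L}&=\sqrt{1-\tau\coth\theta+\frac{\tau^2}4}\;\pm\frac\tau2,\\
\beta_{R,L}&=\frac{s_{R,L}^3\,(\cosh\theta\mp s_{R,L}\sinh\theta)}
{\mu\,(s_R+s_L)}
\end{aligned}\;}
\eeq
Both modes are subluminal and damped. The splitting is exactly $\tau$, and
$s_Rs_L=\partial\ln\mu/\partial\ln d$ extends the thermodynamic formula for the
speed of sound to all fields.

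In a weak field $\theta\propto d^{-2/3}$, so $\tau\simeq2\theta/3$, and
$\theta\simeq C\mu B/n$. Therefore
\beq
s_{R,L}=\frac1{\sqrt3}\pm\frac{C\mu B}{3n}+O(B^2),\qquad
\beta_{R,L}=\frac1{6\mu}\left(1\pm\frac{2C\mu B}{\sqrt3\,n}+O(B^2)\right).
\eeq
At $B=0$ this is the result of~\cite{KSS}. The linear shift of the velocity can
be checked against anomalous hydrodynamics~\cite{SS} in the no-drag
frame~\cite{StY}. A cold conformal fluid with a small velocity $v$ along the
field has
\beq
\begin{aligned}
j^t&=n+CB\mu v,&\qquad T^{tz}&=\mu nv+\tfrac12CB\mu^2,\\
j^z&=nv+CB\mu,& T^{zz}&=\tfrac14\mu n+CB\mu^2v .
\end{aligned}
\eeq
Conservation of charge and momentum gives $s^2-\frac13=\frac23\,sC\mu B/n$ to
first order in $B$, in agreement with (\ref{quad}).

It remains to see when $\tau<\tanh\theta$ holds. Define $\alpha(r)$ by
$g=d\sinh\alpha$, so that $h=d\cosh\alpha$ and
\beq
\frac{d\eta}{d\alpha}=\frac{\kappa B}{g'(r)},\qquad
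\tau=\int_0^\theta\frac{d\eta}{\cosh^2\alpha}.
\eeq
For $r>0$ we have $g'=(3r^4+B^2)/\sqrt{r^4+B^2}>B$, and hence
$\eta<\kappa\alpha$. If $\kappa\le1$, it follows that
$\tau<\int_0^\theta d\eta/\cosh^2\eta=\tanh\theta$. {\it For $\kappa\le1$ the
law (\ref{holo}) therefore holds on every background (\ref{bg}).}

The quantities $\theta$, $\tau$ and $\mu/\sqrt B$ depend only on $\kappa$ and
$d/B^{3/2}$. As $d/B^{3/2}\to0$ we have $d\eta/d\alpha\to\kappa$ at each
$\alpha$, so $\theta\to\infty$ and $\tau\to\kappa$. The derivative
$\partial\ln\mu/\partial\ln d$ thus runs from $1/3$ in a weak field to
$1-\kappa$ in this limit. For $\kappa<1$ the limit corresponds to $B\to\infty$
at fixed $\mu$, and
\beq
s_R\to1,\qquad s_L\to1-\kappa .
\eeq
Equation (\ref{quad}) also gives
$\cosh\theta-s_R\sinh\theta=e^{-\theta}(1+s_R)/(1+s_L)$. Hence $\beta_R\to0$,
while $\beta_L$ grows as $e^{\theta}$. The mode moving with the chiral magnetic
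current becomes luminal and undamped at order $k^2$.

For $\kappa>1$ the derivative must vanish at a finite field. At its first zero,
the spinodal of the branch connected to $B=0$, the slow mode stops: $s_L=0$ and
$s_R=\tanh\theta$. A first order transition, such as the one found in~\cite{LL},
may occur before this point. We have not compared the free energies.

\section{Discussion}

We have obtained the anomalous zero sound without expanding in the magnetic
field. In the Fermi liquid the law (\ref{exact}) contains the semiclassical
result (\ref{JKlaw}) as its first order. It also yields effects beyond any
finite order: the critical field (\ref{bc}), the oscillations (\ref{weakfield})
and the crossover (\ref{scaling}). In holography the formulas (\ref{holo})
replace the numerical curves of~\cite{GZ}, on a background that includes the
anomalous current.

The two descriptions show the same tendency. The field favours the wave that
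travels with the anomalous current of its chirality and suppresses the other
one. In the Fermi liquid the slow wave enters the range of quasiparticle
velocities. In holography it becomes strongly damped for $\kappa<1$ and stops
for $\kappa>1$.

The Fermi liquid results are exact within the collisionless model
(\ref{interaction}), at long wavelengths and zero temperature. The interaction
is instantaneous and short-ranged, so the model refers to systems with $v_F$
well below the speed of light, and it omits the long-range Coulomb force. The
features due to Landau quantization require the temperature and the level width
to be small compared with the cyclotron energy. In holography we have studied
only long longitudinal waves in the probe limit. Higher Landau harmonics,
oblique propagation and transverse modes remain to be treated at the same level
of accuracy.

\begin{thebibliography}{99}

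\bibitem{Landau} L.~D.~Landau, ``Oscillations in a Fermi liquid,''
{\em Sov. Phys. JETP} {\bf 5} (1957) 101.

\bibitem{GZ} A.~Gorsky and A.~V.~Zayakin, ``Anomalous Zero Sound,''
{\em JHEP} {\bf 1302} (2013) 124, arXiv:1206.4725.

\bibitem{SY} D.~T.~Son and N.~Yamamoto, ``Berry Curvature, Triangle Anomalies,
and the Chiral Magnetic Effect in Fermi Liquids,'' {\em Phys. Rev. Lett.}
{\bf 109} (2012) 181602, arXiv:1203.2697.

\bibitem{SYY} M.~Stephanov, H.-U.~Yee and Y.~Yin, ``Collective Modes of Chiral
Kinetic Theory in Magnetic Field,'' {\em Phys. Rev.} {\bf D91} (2015) 125014,
arXiv:1501.00222.

\bibitem{KY} D.~E.~Kharzeev and H.-U.~Yee, ``Chiral Magnetic Wave,''
{\em Phys. Rev.} {\bf D83} (2011) 085007, arXiv:1012.6026.

\bibitem{JK} C.~Jeong and K.-S.~Kim, ``Collective dynamics of Fermi-surface
fluctuations in an interacting Weyl metal phase,'' arXiv:1806.08918.

\bibitem{FG} D.~Frenklakh and A.~Gorsky, ``Chiral heat wave in cold Fermi liquid
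and modified zero sound,'' arXiv:1703.02516.

\bibitem{SD} Z.~Song and X.~Dai, ``Hear the Sound of Weyl Fermions,''
arXiv:1901.09926.

\bibitem{NN} H.~B.~Nielsen and M.~Ninomiya, ``The Adler--Bell--Jackiw anomaly
and Weyl fermions in a crystal,'' {\em Phys. Lett.} {\bf B130} (1983) 389.

\bibitem{PBP} I.~Panfilov, A.~A.~Burkov and D.~A.~Pesin, ``Density response in
Weyl metals,'' arXiv:1404.4890.

\bibitem{KP} O.~V.~Konstantinov and V.~I.~Perel', ``Sound-like Waves in the
Electron Plasma of Metals in a Quantizing Magnetic Field,''
{\em Sov. Phys. JETP} {\bf 26} (1968) 1151.

\bibitem{Hay} E.~V.~Haynsworth, ``Determination of the inertia of a partitioned
Hermitian matrix,'' {\em Linear Algebra Appl.} {\bf 1} (1968) 73.

\bibitem{KSS} A.~Karch, D.~T.~Son and A.~O.~Starinets, ``Zero Sound from
Holography,'' arXiv:0806.3796.

\bibitem{JLL} N.~Jokela, G.~Lifschytz and M.~Lippert, ``Magnetic effects in a
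holographic Fermi-like liquid,'' {\em JHEP} {\bf 1205} (2012) 105,
arXiv:1204.3914.

\bibitem{GPZ} M.~Goykhman, A.~Parnachev and J.~Zaanen, ``Fluctuations in finite
density holographic quantum liquids,'' arXiv:1204.6232.

\bibitem{BDGO} D.~K.~Brattan, R.~A.~Davison, S.~A.~Gentle and A.~O'Bannon,
``Collective Excitations of Holographic Quantum Liquids in a Magnetic Field,''
arXiv:1209.0009.

\bibitem{BLL} O.~Bergman, G.~Lifschytz and M.~Lippert, ``Magnetic properties of
dense holographic QCD,'' arXiv:0806.0366.

\bibitem{LL} G.~Lifschytz and M.~Lippert, ``Holographic Magnetic Phase
Transition,'' arXiv:0906.3892.

\bibitem{SS} D.~T.~Son and P.~Sur\'owka, ``Hydrodynamics with Triangle
Anomalies,'' {\em Phys. Rev. Lett.} {\bf 103} (2009) 191601, arXiv:0906.5044.

\bibitem{StY} M.~A.~Stephanov and H.-U.~Yee, ``No-Drag Frame for Anomalous
Chiral Fluid,'' {\em Phys. Rev. Lett.} {\bf 116} (2016) 122302,
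arXiv:1508.02396.

\end{thebibliography}

\end{document}
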